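\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hb}{\overline{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CoSplit}{\textup{\textbf{(CoSplit)}}}
\newcommand{\OrbSemi}{\textup{\textbf{(OrbSemi)}}}

\begin{document}

\title[Duals of commutative-by-finite Hopf algebras]
{A short proof of the structure theorem for the finite dual of a commutative-by-finite Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebra, finite dual, smash product}
\subjclass[2020]{Primary 16T05; Secondary 16S40}

\begin{abstract}
Let $H$ be a Hopf algebra which is a finite module over an affine commutative normal Hopf subalgebra $A$. Under two hypotheses, coideal splitting and orbital semisimplicity, Brown, Couto and Jahn described the finite dual $H^{\circ}$ and two of its Hopf subalgebras as smash products. We obtain all three decompositions at once, by transposing one explicit isomorphism $H \cong (H/A^+H) \otimes A$. The proof is elementary, and does not need their assumption that $A$ is semiprime or central or that $H$ is pointed. A separate argument shows that orbital semisimplicity is automatic in characteristic $0$, though not in positive characteristic.
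\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{setup} Let $k$ be an algebraically closed field. Following \cite{BrCou}, we say that $A \subseteq H$ is an \emph{affine commutative-by-finite} Hopf algebra if $A$ is a finitely generated commutative Hopf subalgebra of the Hopf $k$-algebra $H$, both adjoint actions of $H$ preserve $A$, and $H$ is a finite $A$-module. Then $A^+H = HA^+$ is a Hopf ideal \cite[Lemma 3.4.2]{Mont}, and $\Hb := H/A^+H$ is a Hopf algebra of finite dimension. Its dual $\Hb^*$ is the Hopf subalgebra of $H^\circ$ formed by the functionals which vanish on $HA^+$.

The finite dual of $A$ is given by the Cartier-Gabriel-Kostant theorem \cite[5.6.4, 5.6.5, 9.2.5]{Mont}. Let $G$ be the algebraic group of algebra maps $A \to k$, and let $A'$ consist of the functionals on $A$ which vanish on a power of $A^+$. Then $A'$ and $kG$ are Hopf subalgebras of $A^\circ$, conjugation by $G$ preserves $A'$, and
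\begin{equation}\label{CGK}
A^\circ \; = \; A' \# kG.
\end{equation}
In characteristic $0$, $A' = U(\g)$, where $\g$ is the Lie algebra of $G$, realised as the primitive elements of $A^\circ$. Brown, Couto and Jahn \cite{BCJ} extended this description from $A^\circ$ to $H^\circ$. The purpose of this note is to give a short proof of their theorem.

\subsection{The hypotheses and the components}\label{hyps} Write $h \cdot a = \sum h_1 a S(h_2)$ for the left adjoint action of $H$ on $A$. Since $A$ is commutative, $A^+$ acts as zero, so $A$ is an $\Hb$-module algebra. Call an ideal of $A$ \emph{stable} if this action preserves it. The \emph{core} $I^{(\Hb)}$ of an ideal $I$ is the largest stable ideal inside $I$. For $g \in G$ put $\mm_g = \ker g$. The two hypotheses of \cite{BCJ} are the following.

\medskip
\noindent\CoSplit\quad \emph{$H = A \oplus X$ for a right $A$-submodule $X$ which is a coideal of $H$.}

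\smallskip
\noindent\OrbSemi\quad \emph{The algebra $A/\mm_g^{(\Hb)}$ is semisimple for each $g \in G$.}
\medskip

\noindent The counterparts in $H^\circ$ of $A'$ and $kG$ are the \emph{tangential component} and the \emph{character component},
\begin{align*}
W(H^\circ) &:= \{ f \in H^\circ : f((A^+H)^n) = 0 \text{ for some } n \geq 1 \},\\
\widehat{kG} &:= \{ f \in H^\circ : f(H\mm_{g_1}^{(\Hb)} \cap \dots \cap H\mm_{g_r}^{(\Hb)}) = 0 \text{ for some } g_1, \dots, g_r \in G \}.
\end{align*}

\subsection{Main theorem} The result to be proved is \cite[Theorem 6.1]{BCJ}, whose characteristic $0$ case is \cite[Theorem 1.1]{BCJ}. It is assumed there that $A$ is semiprime or central, or that $H$ is pointed; we can omit this.

\begin{Thm}\label{main}
Let $A \subseteq H$ be an affine commutative-by-finite Hopf algebra satisfying \CoSplit.
\begin{enumerate}
\item There are algebra isomorphisms
$$ H^\circ \; \cong \; \Hb^* \# A^\circ \; \cong \; (\Hb^* \# A') \# kG. $$
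\item $\Hb^*$ and $W(H^\circ)$ are Hopf subalgebras of $H^\circ$, and so is $\widehat{kG}$ if \OrbSemi{} holds. As algebras,
$$ W(H^\circ) \; \cong \; \Hb^* \# A' \quad \text{and, given \OrbSemi,} \quad \widehat{kG} \; \cong \; \Hb^* \# kG. $$
\item If $k$ has characteristic $0$ and $\Hb$ is semisimple, then $A' = U(\g)$ acts on $\Hb^*$ by an inner action, and
$$ H^\circ \; \cong \; (\Hb^* \otimes U(\g)) \# kG $$
is a skew group algebra over $W(H^\circ) \cong \Hb^* \otimes U(\g)$.
\end{enumerate}
\end{Thm}

\subsection{Method and earlier work} The proof in \cite[\S\S3--5]{BCJ} is carried out inside $H^\circ$. Each of $H^\circ$, $W(H^\circ)$ and $\widehat{kG}$ is shown in turn to be a cleft comodule algebra, so that the theorem of Doi and Takeuchi \cite{DT} applies. Along the way it uses faithful flatness of $H$ over $A$, bijectivity of the antipode of $H$, Skryabin's theory of orbits \cite{Sk10}, and an orbit-by-orbit study of products in $\widehat{kG}$.

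We decompose $H$ first and dualise afterwards. The hypothesis \CoSplit{} gives an isomorphism of right $A$-modules $H \to \Hb \otimes A$, with an explicit inverse. Its transpose computes the annihilator of $HI$ for every ideal $I$ of $A$, and the three algebras in the theorem are unions of such annihilators. None of the tools just listed is then required. Besides \eqref{CGK}, we use three classical facts:
\begin{itemize}
\item a finite dimensional Hopf algebra has bijective antipode \cite[Theorem 2.1.3]{Mont};
\item in characteristic $0$, the dual of a finite dimensional semisimple Hopf algebra is semisimple \cite{LR};
\item every derivation of a finite product of matrix algebras over $k$ is inner.
\end{itemize}
The last two are needed only for part (3), as they are in \cite{BCJ}.

The isomorphism itself is of a well-known kind. The same formulae prove the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mont} and Radford's theorem on Hopf algebras with a projection \cite{Rad}, and they belong to the theory of cocleft extensions \cite{MD}; see also \cite[\S2.3]{ANT}. Finite duals of crossed products were studied in Jahn's thesis \cite{Jahn}. From \cite{BCJ} we take the embedding of $A^\circ$ in $H^\circ$, the formula for its action on $\Hb^*$, and the change of generators used for part (3). What is new in the proof is that the single Proposition \ref{key} replaces the separate treatments of the three algebras.

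\subsection{Layout of the paper} \S\ref{stable} contains a lemma on stable ideals, \S\ref{dual} the key proposition, and \S\ref{proof} the deduction of Theorem \ref{main}. The final \S\ref{orbsec} is a supplement which plays no part in that proof. It shows that \OrbSemi{} can be deleted from the theorem in characteristic $0$, but not in general.

\subsection{Notation} Throughout, $A \subseteq H$ is as in \S\ref{setup}, $\pi : H \to \Hb$ is the quotient map, and $E := \Hb^*$. Linear duals carry the convolution product. Thus $E$ is the subalgebra of those $f \in H^*$ with $f(ha) = f(h)\epsilon(a)$ for all $h \in H$, $a \in A$. If $V$ is a subspace of $A$ or of $H$, then $V^\perp$ is its annihilator in $A^*$ or $H^*$ respectively. \emph{Cofinite} means of finite codimension. For a Hopf algebra $B$ and a $B$-module algebra $R$, the smash product $R \# B$ is $R \otimes B$ with multiplication $(r \# b)(r' \# b') = \sum r (b_1 \cdot r') \# b_2 b'$.

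\section{Stable ideals}\label{stable}

\begin{Lem}\label{stablelem}
Let $I$ be an ideal of $A$ and $J$ an ideal of $H$.
\begin{enumerate}
\item $J \cap A$ is stable.
\item If $I$ is cofinite, then so is $I^{(\Hb)}$.
\item If $I$ is stable, then $HI = IH$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Both $J$ and $A$ are preserved by the left adjoint action.

(2) The core is the kernel of the algebra map $A \to \mathrm{Hom}_k(\Hb, A/I)$ sending $a$ to $(t \mapsto t \cdot a + I)$, and the target has finite dimension.

(3) Let $\overline{S}$ be the antipode of $\Hb$, which is bijective. For $h \in H$ and $a \in A$ we have $ha = \sum (h_1 \cdot a) h_2$, and therefore
$$ \sum h_2 \bigl( \overline{S}^{-1}(\pi(h_1)) \cdot a \bigr) \; = \; \sum \bigl( \pi(h_2)\overline{S}^{-1}(\pi(h_1)) \cdot a \bigr) h_3 \; = \; ah. $$
The first identity gives $HI \subseteq IH$ and the second gives $IH \subseteq HI$.
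\end{proof}

\section{The finite dual}\label{dual}

\subsection{Decomposition of $H$} Assume \CoSplit{} in this section and the next, and let $\Pi : H \to A$ be the projection with kernel $X$. It is right $A$-linear, and it is a coalgebra map because $X$ is a coideal. Hence $S\Pi$ is the convolution inverse of $\Pi$, and
$$ A^* \longrightarrow H^* : \alpha \mapsto \widetilde{\alpha} := \alpha \circ \Pi $$
is an algebra homomorphism.

\begin{Lem}\label{Phi}
The map
$$ \Phi : H \longrightarrow \Hb \otimes A : h \mapsto \sum \pi(h_1) \otimes \Pi(h_2) $$
is an isomorphism of right $A$-modules, where $A$ acts on the second tensorand.
\end{Lem}

\begin{proof}
Since $\pi(ha) = \pi(h)\epsilon(a)$, the map $\Phi$ is right $A$-linear. Put $\theta(h) = \sum h_1 S\Pi(h_2)$. For $a \in A$,
$$ \theta(ha) \; = \; \sum h_1 a_1 S(a_2) S\Pi(h_2) \; = \; \theta(h)\epsilon(a). $$
So $\theta$ vanishes on $HA^+$, and $\Psi(\pi(h) \otimes a) := \theta(h)a$ defines a right $A$-linear map $\Hb \otimes A \to H$. It is inverse to $\Phi$, because
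\begin{align*}
\Psi\Phi(h) &= \sum h_1 S\Pi(h_2)\Pi(h_3) = h,\\
\Phi\Psi(\pi(h) \otimes 1) &= \sum \Phi(h_1) S\Pi(h_2) = \sum \pi(h_1) \otimes \Pi(h_2)S\Pi(h_3) = \pi(h) \otimes 1. \qedhere
\end{align*}
\end{proof}

As $\Hb$ has finite dimension, $(\Hb \otimes A)^* = E \otimes A^*$. The transpose of $\Phi$ is thus a bijection
$$ \Phi^* : E \otimes A^* \longrightarrow H^* : e \otimes \alpha \mapsto e\widetilde{\alpha}. $$
For every ideal $I$ of $A$, the $A$-linearity of $\Phi$ gives
\begin{equation}\label{perp}
\Phi(HI) = \Hb \otimes I, \qquad \text{and so} \qquad (HI)^\perp = \Phi^*(E \otimes I^\perp).
\end{equation}

\subsection{Smash products in $H^\circ$} Like any algebra map defined on a Hopf algebra, $\alpha \mapsto \widetilde{\alpha}$ makes its target $H^*$ into an $A^\circ$-module algebra, with
\begin{equation}\label{action}
\alpha \triangleright f := \sum \widetilde{\alpha_1}\, f \,\widetilde{S\alpha_2}, \qquad \widetilde{\alpha} f = \sum (\alpha_1 \triangleright f)\, \widetilde{\alpha_2}.
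\end{equation}
This action preserves $E$. Indeed, for $e \in E$, $h \in H$ and $a \in A$,
\begin{align*}
(\alpha \triangleright e)(ha) &= \sum e(h_2a_2)\, \alpha\bigl( \Pi(h_1)a_1 S(a_3) S\Pi(h_3) \bigr)\\
&= \epsilon(a) \sum e(h_2)\, \alpha\bigl( \Pi(h_1) S\Pi(h_3) \bigr) \; = \; \epsilon(a)\,(\alpha \triangleright e)(h).
\end{align*}
All the smash products $E \# B$ below are formed with this action.

\begin{Prop}\label{key}
Let $\mathcal{F}$ be a set of cofinite stable ideals of $A$, closed under finite intersections, such that $B := \bigcup_{I \in \mathcal{F}} I^\perp$ is a Hopf subalgebra of $A^\circ$. Then
$$ K \; := \; \bigcup_{I \in \mathcal{F}} (HI)^\perp $$
is a Hopf subalgebra of $H^\circ$, and $e \# \alpha \mapsto e\widetilde{\alpha}$ is an algebra isomorphism $E \# B \to K$.
\end{Prop}

\begin{proof}
By \eqref{perp}, $\Phi^*$ maps $E \otimes B$ bijectively onto $K$. By \eqref{action},
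$$ (e\widetilde{\alpha})(e'\widetilde{\beta}) \; = \; \sum e(\alpha_1 \triangleright e')\,\widetilde{\alpha_2\beta} \qquad (e, e' \in E, \ \alpha, \beta \in B), $$
so $K$ is a subalgebra of $H^*$ and this bijection is an isomorphism from $E \# B$.

Let $I \in \mathcal{F}$. Then $HI$ is a two-sided ideal by Lemma \ref{stablelem}(3), and it is cofinite by \eqref{perp}. So $(HI)^\perp = (H/HI)^*$ is a subcoalgebra of $H^\circ$, and hence $K$ is one too.

Finally, $S(I^\perp)$ is a finite dimensional subspace of $B$, so it lies in $J^\perp$ for some $J \in \mathcal{F}$. This says that $S(J) \subseteq I$. Therefore $S(HJ) = S(JH) \subseteq HI$, and the antipode of $H^\circ$ maps $(HI)^\perp$ into $(HJ)^\perp \subseteq K$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Parts (1) and (2)} We know already that $E$ is a Hopf subalgebra of $H^\circ$. Apply Proposition \ref{key} to three families of ideals.

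\smallskip
(a) \emph{All the cofinite stable ideals.} Here $B = A^\circ$ by Lemma \ref{stablelem}(2). A functional which vanishes on a cofinite ideal $J$ of $H$ vanishes on $H(J \cap A)$, so $K = H^\circ$ by Lemma \ref{stablelem}(1). Thus $H^\circ \cong E \# A^\circ$.

\smallskip
(b) \emph{The powers of $A^+$.} These are cofinite since $A$ is affine, and stable since $A^+ = H^+ \cap A$ is. Here $B = A'$, and $K = W(H^\circ)$ because $(A^+H)^n = H(A^+)^n$. Thus $W(H^\circ)$ is a Hopf subalgebra, isomorphic to $E \# A'$.

\smallskip
(c) \emph{The finite intersections of cores $\mm_g^{(\Hb)}$, assuming} \OrbSemi. These are cofinite by Lemma \ref{stablelem}(2). By \OrbSemi{} each such ideal $I$ is a finite intersection of maximal ideals, so $I^\perp$ is spanned by elements of $G$. Since also $g \in (\mm_g^{(\Hb)})^\perp$ for all $g \in G$, we get $B = kG$. The first equality of \eqref{perp} shows that $\bigcap_i HI_i = H\bigcap_i I_i$ for ideals $I_1, \dots, I_r$ of $A$, so $K = \widehat{kG}$. Thus $\widehat{kG}$ is a Hopf subalgebra, isomorphic to $E \# kG$.

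\smallskip
By (a), (b) and \eqref{CGK}, $H^\circ = \bigoplus_{g \in G} W(H^\circ)\widetilde{g}$. The $\widetilde{g}$ form a group of units isomorphic to $G$, and they normalise $W(H^\circ)$, since
$$ \widetilde{g}\,(e\widetilde{\alpha})\,\widetilde{g}^{\,-1} \; = \; (g \triangleright e)\, \widetilde{g\alpha g^{-1}} \qquad (e \in E, \ \alpha \in A'). $$
Hence
\begin{equation}\label{skew}
H^\circ \; = \; W(H^\circ) \# kG \; \cong \; (E \# A') \# kG,
\end{equation}
which completes the proof of (1) and (2).

\subsection{Part (3)} By \cite{LR}, $E$ is a product of matrix algebras, so its derivations are inner. In characteristic $0$, $E$ is the direct sum of its centre and the Lie subalgebra $[E,E]$ of tuples of traceless matrices. So $\mathrm{ad} : [E,E] \to \mathrm{Der}(E)$ is an isomorphism of Lie algebras. There is therefore a Lie algebra homomorphism $u : \g \to [E,E]$ with
$$ [\widetilde{x}, e] \; = \; x \triangleright e \; = \; [u(x), e] \qquad (x \in \g, \ e \in E). $$
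Extend $u$ to an algebra map $U(\g) \to E$. The actions $\alpha \triangleright e$ and $\sum u(\alpha_1)\, e\, u(S\alpha_2)$ of $U(\g)$ agree on $\g$, so they coincide; that is, $\triangleright$ is inner.

For $x \in \g$, the element $x^\sharp := \widetilde{x} - u(x)$ centralises $E$. Consequently
$$ [x^\sharp, y^\sharp] \; = \; [x^\sharp, \widetilde{y}\,] \; = \; \widetilde{[x,y]} + [u(y), u(x)] \; = \; [x,y]^\sharp, $$
and there is an algebra homomorphism
$$ E \otimes U(\g) \longrightarrow W(H^\circ) \cong E \# U(\g) : e \otimes x_1 \cdots x_n \mapsto e\, x_1^\sharp \cdots x_n^\sharp. $$
Filter both sides by degree in $\g$. This map preserves the filtrations and induces the identity on the associated graded spaces, so it is bijective. Now (3) follows from \eqref{skew}. \qed

\section{Orbital semisimplicity}\label{orbsec}

\subsection{Characteristic $0$} Sufficient conditions for \OrbSemi{} are given in \cite[Theorem 4.8]{BrCou}, and \cite[Question 6.3]{BCJ} asks whether $A$ can always be chosen to satisfy both hypotheses of \S\ref{hyps}. In characteristic $0$, the next result shows that only \CoSplit{} is in doubt.

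We use a theorem of Skryabin \cite[Theorem 2.5, Proposition 2.7]{Sk04}: a reduced commutative module algebra over a finite dimensional Hopf algebra is integral over its invariants. The first paragraph of the proof follows \cite[\S2.2]{BrCou}. Tensor products of $H$-modules which are semisimple over $A$ were used, for central $A$, in \cite[\S3.2]{ANT}.

\begin{Prop}\label{auto}
In characteristic $0$, every affine commutative-by-finite Hopf algebra $A \subseteq H$ satisfies \OrbSemi.
\end{Prop}

\begin{proof}
Let $Z$ be the algebra of $\Hb$-invariants of $A$. It is central in $H$, since $hz = \sum (h_1 \cdot z)h_2$. The algebra $A$ is reduced \cite[11.4]{Water}, so by Skryabin's theorem $A$, and hence $H$, is a finite $Z$-module. Then $Z$ is affine by the Artin-Tate lemma, and we have a finite morphism $\nu : G \to \mathrm{Maxspec}\, Z$.

Finite field extensions in characteristic $0$ are separable, so the module of differentials $\Omega_{A/Z}$ vanishes at the minimal primes of $A$. Its support $D$, and with it the closed set $\nu^{-1}(\nu(D))$, thus has dimension less than $\dim G$. As $G$ is equidimensional, $U := G \setminus \nu^{-1}(\nu(D))$ is open and dense.

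For $x \in U$ put $I_x = (\mm_x \cap Z)A$. The finite dimensional algebra $A/I_x$ has zero module of differentials over $k$, so it is a product of copies of $k$. Hence the finite dimensional $H$-module $V_x := H/I_xH$ is a direct sum of characters of $A$. The character $x$ is among them: $V_x/\mm_xV_x = H/\mm_xH$, and this is nonzero by Nakayama's lemma, $H$ being a finite faithful left $A$-module.

Now let $g \in G$. The dense open sets $U$ and $gU^{-1}$ meet, so $g = xy$ with $x, y \in U$. The $H$-module $V_x \otimes V_y$ is a direct sum of characters of $A$, one of which is $g$. Its annihilator $I$ in $A$ is therefore a finite intersection of maximal ideals, with $I \subseteq \mm_g$, and it is stable by Lemma \ref{stablelem}(1). So $I \subseteq \mm_g^{(\Hb)}$, and $A/\mm_g^{(\Hb)}$ is a factor of the semisimple algebra $A/I$.
\end{proof}

\subsection{Positive characteristic} Here the statement about $\widehat{kG}$ in Theorem \ref{main}(2) can fail without \OrbSemi.

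\begin{Ex}
Let $k$ have characteristic $p > 0$, and let
$$ H \; = \; k\langle x, y : yx - xy = x, \ y^p = y \rangle, \qquad A = k[x], $$
with $x$ and $y$ primitive. Then $A$ is normal, $y$ acts on it as $x\,d/dx$, and $H = \bigoplus_{j=0}^{p-1} y^jA$. The summands with $j \geq 1$ add up to a coideal, so \CoSplit{} holds. The ideal $xA$ is stable. For $c \neq 0$, the ideal $(x-c)^nA$ is stable only when $p$ divides $n$, so the core of $(x-c)A$ is $(x-c)^pA$. Thus \OrbSemi{} fails.

Define functionals on $A$ by $\alpha(a) = a'(1)$ and $\beta(a) = a(-1)$. Each vanishes on a core, so $\widetilde{\alpha}, \widetilde{\beta} \in \widehat{kG}$. But $(\alpha\beta)(a) = a'(0)$, and every finite intersection of cores contains a polynomial with a simple zero at $0$. So $\widetilde{\alpha}\widetilde{\beta} \notin \widehat{kG}$, and $\widehat{kG}$ is not a subalgebra. This does not settle \cite[Question 6.3]{BCJ}, which allows $A$ to be replaced by the central Hopf subalgebra $k[x^p]$.
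\end{Ex}

\end{document}
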